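\documentclass[twocolumn,pra,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal Loschmidt echo metrology with mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One Loschmidt echo gives the quantum Fisher information $F_Q$ of a pure probe and saturates the quantum Cram\'er-Rao bound. We extend both results to mixed probes, obtained from $N$ imperfectly polarized qubits by an arbitrary entangling unitary. A finite set of collective echo signals gives $F_Q$ exactly. A fixed sequence of $k$ ancilla-controlled echoes, acting on a single copy of the probe, recovers $F_Q$ up to a loss $\mathcal{O}(N^2\ln^2\!N/k^2)$. We prove that this is optimal in the worst case, logarithm included. At any fixed polarization error, however small, the number of echoes needed to recover a fixed fraction of $F_Q$ grows as $N\ln N/\sqrt{F_Q}$.
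\end{abstract}
\maketitle

Reversing the dynamics that created an entangled state has become a standard way of reading out a quantum sensor~\cite{Macri,Davis,Colombo,Review}. The method is attractive because the experimenter never has to work out which state was prepared. Its optimality, however, rests on the purity of that state. If optical pumping leaves each atom in the wrong level with a small probability $\eta$, a large ensemble has extensive entropy before any interaction is switched on. Can time reversal still give an optimal measurement, and how many reversals does it take?

A phase $\theta$ imprinted on $N$ qubits by a collective rotation $e^{-i\theta J_n}$ can be estimated with a sensitivity $(\Delta\theta)^2\geq 1/F\geq 1/F_Q$ per run. Here $F$ is the Fisher information of the chosen measurement and $F_Q$ is the quantum Fisher information (QFI), which sets the quantum Cram\'er-Rao bound (QCRB)~\cite{Braunstein}. Values $F_Q>N$ lie beyond the standard quantum limit and certify entanglement~\cite{Pezze,Hyllus}. Macr\`i, Smerzi and Pezz\`e~\cite{Macri} considered a probe $U\ket{\!\uparrow}^{\otimes N}$, with $U$ any unitary. They showed that applying $U^\dagger$ after the rotation, and recording the probability $P_0(\theta)$ of a return to $\ket{\!\uparrow}^{\otimes N}$, determines $F_Q$ and gives $F\to F_Q$ as $\theta\to0$.

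Mixed probes are harder to read. We take the input
\be\label{input}
\rho=\big[(1-\eta)\ket{\!\uparrow}\bra{\uparrow\!}+\eta\ket{\!\downarrow}\bra{\downarrow\!}\big]^{\otimes N},\quad 0<\eta<\tfrac12,
\ee
and the probe $U\rho U^\dagger$. After the rotation and $U^\dagger$ the state is $\rho_\theta=e^{-i\theta H}\rho e^{i\theta H}$, with $H=U^\dagger J_nU$. The largest eigenvalue of $\rho$ is $p=(1-\eta)^N$, so $P_0\leq p$ and, by the Cauchy-Schwarz inequality, $|\partial_\theta P_0|\leq N\sqrt{pP_0}$. The return signal thus carries a Fisher information of at most $N^2p/(1-p)$, which is exponentially small for every $U$ and $\theta$.

In this paper we show that repeating the echo restores optimality, and we find the number of repetitions required. We construct a readout made of the first $U^\dagger$ and $k\geq1$ further echoes, each containing one $U$ and one $U^\dagger$. All other operations are independent of $U$. For every $U$ with $F_Q>0$, and every $N$ and $\eta$, its sensitivity at $\theta=0$ satisfies
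\be\label{upper}
(\Delta\theta)^2\leq\frac{1}{F_Q}\bigg(1+\frac{\pi^2\Lambda^2}{k^2F_Q}\bigg),\quad \Lambda\leq 2N(1+\ln N).
\ee
The QCRB is therefore approached with $k\sim\ln N$ echoes when $F_Q\sim N^2$, and with $k=\mathcal{O}(\sqrt N\ln N)$ for any probe beyond the standard quantum limit.

The converse holds for very general readouts. A \emph{$q$-call readout} acts on one copy of the rotated probe and on any ancillas. It applies $U$ or $U^\dagger$, possibly controlled, at most $q$ times, interleaved with arbitrary $U$-independent operations, and has finitely many outcomes. Feedback is allowed, and the data may be analyzed with full knowledge of $U$. For each fixed $\eta$ there are constants $c,C>0$ such that the following holds for all sufficiently large $N$. Given $0<F_0\leq cN^2$ and any list of at most $\exp(e^{cN})$ readouts, there is a $U$ with $F_0\leq F_Q\leq16F_0$ for which every $q$-call readout in the list has
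\be\label{lower}
\frac{F}{F_Q}\leq C\,\frac{F_Q}{N^2}\Big(1+\frac{q}{\ln N}\Big)^2+e^{-cN}.
\ee
The list is long enough to contain all circuits of subexponential size over a finite gate set, so tailoring such a circuit to $U$ does not help. Once $F_Q/N^2$ is below a small constant, Eqs.~(\ref{upper}) and (\ref{lower}) show that of order $N\ln N/\sqrt{F_Q}$ echoes are necessary and sufficient to guarantee a fixed fraction of the QFI. There are even probes with $F_Q\propto N^{3/2}$ for which no single-echo readout in the list beats the standard quantum limit. We also obtain the smallest worst-case loss for every $q\geq1$,
\be\label{minimax}
\inf_{q\text{-call}}\ \sup_U\,(F_Q-F)=\Theta\Big(N^2\min\Big\{1,\frac{\ln^2\!N}{q^2}\Big\}\Big).
\ee
For a pure input, by contrast, the echo of Ref.~\cite{Macri} removes the loss with $q=1$.

Earlier work on echo readouts established optimality for pure probes~\cite{Macri,Nolan}. The mixed-state echo of Liu \emph{et al.}~\cite{Liu} does not saturate the QCRB, multiple-quantum coherences give a lower bound on the QFI~\cite{Garttner}, and the fragility of the projection onto the input is analyzed in Ref.~\cite{Forbes}. Our starting point is the relation between the thermal QFI and linear response found by Hauke \emph{et al.}~\cite{Hauke}, see also~\cite{Costa,Patel}. Wang \emph{et al.}~\cite{Wang} recently embedded the optimal observable of a general mixed state in a quantum circuit in order to estimate the QFI. They assume access to a purification, and their cost grows with the inverse smallest eigenvalue of $\rho$ or with the norm of $\rho^{-1}\partial_\theta\rho$, both of which can be exponentially large here. Zhou's optimal protocol for mixed states~\cite{Zhou} acts collectively on many copies and uses tomography. Du \emph{et al.}~\cite{Du} determined the circuit depth needed to read out pure states. To our knowledge, neither a guarantee like Eq.~(\ref{upper}) nor a matching bound on the number of reversals was known.

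We first write the optimal observable in terms of echoes. Let $\ket{x}$ be a spin configuration with $w_x$ spins down. Its weight in $\rho$ is $p_x\propto e^{-\beta w_x}$, with $\beta=\ln[(1-\eta)/\eta]$. The symmetric logarithmic derivative $L$ is defined by $\dot\rho=-i[H,\rho]=(L\rho+\rho L)/2$, and satisfies $\Tr\dot\rho L=\Tr\rho L^2=F_Q$~\cite{Braunstein}. Its matrix elements are
\be\label{sld}
L_{xy}=2i\,\frac{p_x-p_y}{p_x+p_y}H_{xy}=2i\tanh\!\Big(\frac{\beta m}{2}\Big)H_{xy},
\ee
where $m=w_y-w_x$ is an integer with $|m|\leq N$. The rotated generator $H(\phi)=e^{i\phi J_z}He^{-i\phi J_z}$ has elements $e^{im\phi}H_{xy}$. A discrete Fourier transform on the angles $\phi_l=2\pi l/(2N+1)$, $|l|\leq N$, then gives
\begin{align}
L&=\sum_l f_l\,H(\phi_l),\label{fourier}\\
f_l&=\frac{4}{2N+1}\sum_{m=1}^N\tanh\!\Big(\frac{\beta m}{2}\Big)\sin m\phi_l.\nonumber
\end{align}
The coefficients do not depend on $U$, and $f_0=0$. For $l\neq0$, any sum of $\sin m\phi_l$ over consecutive $m$ is at most $1/|\sin(\phi_l/2)|\leq(2N+1)/(2|l|)$ in modulus. The hyperbolic tangent is increasing and below one, so summation by parts yields $|f_l|\leq2/|l|$. Hence
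\be\label{Lambda}
\Lambda\equiv\frac N2\sum_l|f_l|\leq2N(1+\ln N).
\ee
We also use the interpolation formula of M.~Riesz~\cite{Riesz}. For integer or half-integer $y$ with $|y|\leq N/2$,
\be\label{riesz}
\sum_{r=0}^{N-1}\nu_r\sin(s_ry)=\frac{2y}{N},\qquad s_r=\frac{(4r+1)\pi}{N},
\ee
where the weights $\nu_r=[2N^2\sin^2(s_r/4)]^{-1}$ sum to one. This is the Fourier series of the triangular wave, $\sum_{r\in\mathbb Z}8\sin(s_ry)/[\pi(4r+1)]^2$, with the terms grouped modulo $N$.

These identities give the QFI without any ancilla. Apply $U$, $e^{-i\theta J_n}$, $U^\dagger$, $e^{-i\phi J_z}$ and $U$ to the input, in this order, and measure $J_n$. This is a sequence of the butterfly type~\cite{Kobrin}, with mean signal $S(\theta,\phi)=\Tr\rho_\theta H(\phi)$. Equation~(\ref{fourier}) gives $F_Q=\sum_lf_l\,\partial_\theta S(0,\phi_l)$, a discrete form of the sum rule of Ref.~\cite{Hauke}. As a function of $\theta$, $S$ contains only integer frequencies $|\omega|\leq N$. Using Eq.~(\ref{riesz}) with $y=\omega/2$ we find
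\be\label{exact}
F_Q=\frac N2\sum_{l,r}f_l\nu_r\Big[S\Big(\frac{s_r}2,\phi_l\Big)-S\Big(\!-\frac{s_r}2,\phi_l\Big)\Big].
\ee
No small-angle extrapolation is involved. If one setting per run is drawn with probability proportional to $|f_l|\nu_r$, Eq.~(\ref{exact}) provides an unbiased estimate bounded by $N\Lambda$. A relative root-mean-square error $\delta$ then takes at most $\lceil(N\Lambda/\delta F_Q)^2\rceil$ runs. Moreover, one of the angles $\phi_l$ has $|\partial_\theta S|\geq NF_Q/(2\Lambda)$, and this setting alone achieves $\Delta\theta\leq\Lambda/F_Q$. Heisenberg scaling thus survives up to a logarithm.

To reach the QCRB, the terms of Eq.~(\ref{fourier}) must be added coherently. We do so with a linear combination of unitaries~\cite{Childs}, followed by phase estimation on a quantum walk~\cite{Low,Babbush}. Take an ancilla register and one qubit, with Pauli matrices $\tau_{x,y,z}$ and $\tau_z\ket0=\ket0$, in the state
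\be
\ket{\chi}=\sum_{l,r}\sqrt{\frac{N|f_l|\nu_r}{2\Lambda}}\,\ket{l,r}\ket{0}.
\ee
Let $B$ be the echo that acts, when the register is in $\ket{l,r}$, as
\be\label{echo}
B_{lr}=\sgn(f_l)\,\tau_x\,e^{i\phi_lJ_z}U^\dagger e^{-is_r\tau_yJ_n}Ue^{-i\phi_lJ_z},
\ee
with $\sgn 0=1$. This equals $\sgn(f_l)\{\tau_x\cos[s_rH(\phi_l)]+\tau_z\sin[s_rH(\phi_l)]\}$. Thus $B^2=1$, and Eqs.~(\ref{fourier}) and (\ref{riesz}) give $\bra\chi B\ket\chi=L/\Lambda$. The unitary $W=(2\ket\chi\bra\chi-1)B$ therefore satisfies
\be\label{walk}
\bra\chi W\ket\chi=\frac{L}{\Lambda},\qquad \bra\chi W^2\ket\chi=\frac{2L^2}{\Lambda^2}-1.
\ee

The readout uses in addition a counter with $k+3$ levels. It is prepared with amplitudes $c_t=\sqrt{2/(k+2)}\,\sin[(t+1)\gamma]$ for $0\leq t\leq k$ and $c_t=0$ otherwise, where $\gamma=\pi/(k+2)$. We apply $W^t$ when the counter reads $t$. This takes $k$ echoes. The evolution $U$ itself is never controlled, because $U^\dagger U$ cancels when the central rotation in Eq.~(\ref{echo}) is switched off. Finally the counter is measured in its Fourier basis. The outcome $\vartheta\in2\pi\{0,\dots,k+2\}/(k+3)$ has the Kraus operator $\sum_tc_te^{-it\vartheta}W^t\ket\chi/\sqrt{k+3}$. Summing over $\vartheta$ gives, for $j=1,2$,
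\be
\mean{e^{ij\vartheta}}=\mu_j\Tr\big[\rho_\theta\bra\chi W^j\ket\chi\big],\quad\mu_j=\sum_tc_tc_{t+j}.
\ee
The combination $c_{t-1}+c_{t+1}$ equals $2c_t\cos\gamma$ for $0\leq t\leq k$, and equals $c_0$ for $t=-1$ and $t=k+1$. Multiplying it by $c_t$, or squaring it, and summing over $t$, we get $\mu_1=\cos\gamma$ and $\mu_2=\cos2\gamma+c_0^2$. In particular $\cos2\gamma\leq\mu_2\leq\mu_1^2$. The signal $X=\Lambda\cos\vartheta/\mu_1$ then has
\begin{align}
\mean{X}&=\Tr\rho_\theta L,\nonumber\\
\mean{X^2}&=\frac{\mu_2}{\mu_1^2}\Tr\rho_\theta L^2+\frac{1-\mu_2}{2\mu_1^2}\Lambda^2\nonumber\\
&\leq\Tr\rho_\theta L^2+\Lambda^2\tan^2\gamma.\label{moments}
\end{align}
At $\theta=0$ the slope of $\mean X$ is exactly $F_Q$. Since $\cos\gamma\geq1-2\gamma/\pi$, we have $\tan\gamma\leq\pi/k$, and error propagation proves Eq.~(\ref{upper}). It follows that $F\geq F_Q-\pi^2\Lambda^2/k^2$ with $q=2k+1$ calls. Together with $F_Q\leq N^2$, this is the upper bound in Eq.~(\ref{minimax}). The converse statements are proved in the Appendix.

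The construction extends to any known $N$-qubit input $\rho$, provided that evolution under $K=-\ln(\rho+4^{-N})$ is available in place of the $z$ rotations. Work in the eigenbasis of $\rho$, and replace the ratio $(p_x-p_y)/(p_x+p_y)$ in Eq.~(\ref{sld}) by $\tanh(\omega/2)$, where $\omega=K_y-K_x$ and $|\omega|\leq2N$. This adds $2\cdot4^{-N}$ to the denominator. Comparing matrix elements shows that the new operator $L'$ obeys $\Tr\rho(L-L')^2\leq4^{-N}\Tr H^2=N2^{-N}/4$. Next use $\tanh(\omega/2)=2\int_0^\infty dt\,\sin(\omega t)/\sinh(\pi t)$. A sufficiently fine Riemann sum over $N^{-3}\leq t\leq\ln N$ has uniform error $\mathcal O(N^{-2})$ and total weight $\mathcal O(\ln N)$. It defines an operator $\tilde L$ of the form (\ref{fourier}), with $\Lambda=\mathcal O(N\ln N)$ and $\Tr\rho(L-\tilde L)^2=\mathcal O(N^{-2})$. Any signal satisfies $F\geq2\partial_\theta\mean X-\mean{X^2}$, so Eq.~(\ref{moments}) applied to $\tilde L$ gives
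\be
F\geq F_Q-\pi^2\Lambda^2/k^2-\mathcal O(N^{-2}),
\ee
whatever the rank or the spectrum of $\rho$.

Errors in the readout enter in a regular way, since the slope of $\mean X$ does not vanish at the working point. Suppose that, for every incoming state, the actual outcome distribution is within $\ell_1$ distance $\varepsilon$ of the ideal one. We have $|X|\leq2\Lambda$ and $\|\dot\rho\|_1\leq\sqrt{F_Q}$. The slope then changes by at most $2\varepsilon\Lambda\sqrt{F_Q}$ and the second moment by at most $4\varepsilon\Lambda^2$. Both changes are negligible for $\varepsilon\ll F_Q/\Lambda^2$, which holds at Heisenberg scaling if $\varepsilon\ll1/\ln^2\!N$.

To illustrate the results, take the Ising dynamics of Ref.~\cite{Macri}, where $U^\dagger$ is obtained by changing the sign of the couplings. Equations~(\ref{upper}) and (\ref{exact}) apply with the same $f_l$ and $\nu_r$ to all couplings and evolution times. A solvable case is $U=e^{-i\pi J_x^2/2}$ with odd $N$ and $J_n=J_y$, for which $H=\pm iJ_z\prod_i\sigma_x^{(i)}$. Equation~(\ref{sld}) gives
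\be
F_Q=4\Tr\big[\rho J_z^2\tanh^2(\beta J_z)\big]\simeq(1-2\eta)^2N^2
\ee
at large $N$. The return signal loses all but an exponentially small part of this information, while our readout recovers it with $k\sim\ln N$. The example also shows that Eq.~(\ref{lower}) is a worst-case statement. Here $\Tr\rho_\theta J_z=\Tr[\rho J_z\cos(2\theta J_z)]$, so one who knows $U$ can approach the QCRB with a single echo, by measuring $J_z$ at mid-fringe.

As for the implementation, Eq.~(\ref{exact}) needs only a reversible interaction, global pulses and a measurement of the mean spin. The optimal readout also needs $\mathcal O(\log N+\log k)$ pure ancilla qubits, which couple to the atoms only through conditional collective rotations. Two limits of scope should be noted. First, the preparation is unitary, and we claim no optimality when decoherence acts during $U$. Second, we treat the probe as given. A nondemolition measurement of the spins before $U$ would create a different probe, to which Eq.~(\ref{lower}) does not apply.

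In summary, time reversal yields the exact QFI and saturates the QCRB for mixed inputs under arbitrary entangling dynamics. The price of imperfect polarization is that one echo must be replaced by a number of order $N\ln N/\sqrt{F_Q}$, and no general readout can lower it. The unitaries that force this cost are built from random matrices. Whether local Hamiltonians can force it too remains open.

\bigskip
{\it Appendix}. We prove Eq.~(\ref{lower}) and the lower bound in Eq.~(\ref{minimax}). The plan is to draw $U$ from a Gaussian ensemble and to integrate the Fisher information by parts, so that each call contributes one small term. The logarithm comes from the Hilbert matrix, as in the lower bound for ordered search~\cite{Hoyer}. Throughout, $\eta$ is fixed, $N$ is large and $h=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$. We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the Hilbert-Schmidt norm and product.

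We use three published facts.
(a)~The matrix with entries $1/(w'-w)$ for distinct integers $w,w'$, and zero diagonal, has norm at most $\pi$~\cite{Hardy}.
(b)~A standard Gaussian vector lies within distance $r$ of any given set of probability at least $1/2$, except with probability at most $e^{-r^2/2}$. An $\ell$-Lipschitz function of it has variance at most $\ell^2$~\cite{Ledoux}.
(c)~Let a real $d\times d$ matrix have independent centered Gaussian entries, with variances at most $\sigma^2$ that sum to at most $v$ in each row and column. For $0<\delta\leq1/2$, its mean norm is at most $2(1+\delta)\sqrt v+C_\delta\,\sigma\sqrt{\ln d}$, where $C_\delta$ depends only on $\delta$ (Theorem~3.1 of Ref.~\cite{Bandeira}).

We begin with the ensemble. Let $I$ be the set of integers $w$ with $|w-N\eta|\leq\sqrt{N\eta(1-\eta)}$. For each $w\in I$, choose two disjoint sets of $d_w=\lfloor\frac12\binom Nw\rfloor$ configurations with $w$ spins down, and label them $z_x=+1$ and $z_x=-1$. Let $T$ be the set of all labeled configurations, and $Z=\sum_{x\in T}z_x\ket x\bra x$. Let $Q_w$ be the weight in $\rho$ of the $2d_w$ configurations at level $w$. By the de Moivre-Laplace theorem, $\sum_wQ_w\geq2/3$ and $Q_w/Q_{w'}\leq2$ on $I$.

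For $x,y\in T$ with $z_x\neq z_y$ and $m=w_y-w_x\neq0$, set
\be\label{profile}
\sigma_{xy}^2=\frac{1}{2m\sinh(\beta m/2)\sqrt{d_{w_x}d_{w_y}}\,\ln N},
\ee
and set $\sigma_{xy}=0$ otherwise. Let $G=\sum_ag_a\Gamma_a$, with independent standard Gaussians $g_a$. The $\Gamma_a$ are the matrices $\sigma_{xy}(\ket x\bra y+\ket y\bra x)/\sqrt2$ and $i\sigma_{xy}(\ket x\bra y-\ket y\bra x)/\sqrt2$, one of each per unordered pair. Then $GZ=-ZG$ and
\be\label{cov}
\sum_a\Gamma_a\otimes\Gamma_a=\sum_{x,y}\sigma_{xy}^2\,\ket x\bra y\otimes\ket y\bra x.
\ee
Define $\sigma=\max\sigma_{xy}$ and $\kappa=\max_{x,y\in T}\sqrt{p_x/p_y}$. Since $|I|=\mathcal O(\sqrt N)$, Stirling's formula gives
\be\label{small}
\sigma\leq e^{-hN/2+\mathcal O(\sqrt N)},\qquad\kappa=e^{\mathcal O(\sqrt N)}.
\ee
The $\Gamma_a$ are orthogonal with $\|\Gamma_a\|_2\leq\sigma$, so $g\mapsto G$ is $\sigma$-Lipschitz in operator norm.

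The profile (\ref{profile}) has three properties. First, $d_{w+m}/d_w\leq2e^{\beta m}$, so that
\be
\sum_y\sigma_{xy}^2\leq\frac{\sqrt2}{\ln N}\sum_{0<|m|\leq|I|}\frac{e^{\beta m/2}}{2m\sinh(\beta m/2)}\to\frac1{\sqrt2}.
\ee
Hence $\sum_a\Gamma_a^2\leq1$. Apply (c), with $v=1/2$ and $\delta=1/20$, to the real and imaginary parts of the block of $G$ that joins $z=+1$ to $z=-1$. This gives $\E\|G\|\leq3$, and (b) gives $\|G\|\leq4$ with probability tending to one.

Second, denote the QFI of $\rho$ for a generator $M$ by
\be
\mathcal F_Q(M)=2\sum_{x,y}\frac{(p_x-p_y)^2}{p_x+p_y}|M_{xy}|^2\leq4\|M\|^2.
\ee
Its square root is a seminorm that vanishes on diagonal $M$. Inserting Eq.~(\ref{profile}),
\be
\E\mathcal F_Q(G)=\frac2{\ln N}\sum_{w\neq w'}\sqrt{Q_wQ_{w'}}\,\frac{\tanh(\beta m/2)}{m},
\ee
with $m=w'-w$. For each $w$, the sum of $\tanh(\beta m/2)/m$ over $w'$ lies between $[\frac12-o(1)]\ln N$ and $[1+o(1)]\ln N$. So $0.47\leq\E\mathcal F_Q(G)\leq2.83$. The function $\sqrt{\mathcal F_Q(G)}$ is $2\sigma$-Lipschitz in $g$. By (b), with probability tending to one,
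\be\label{typical}
\|G\|\leq4,\qquad0.6\leq\sqrt{\mathcal F_Q(G)}\leq1.8.
\ee

Third, the matrix
\be\label{hilbert}
\mathcal C_{xy}=\sigma_{xy}^2\frac{p_x-p_y}{\sqrt{p_xp_y}}\quad\text{has}\quad\|\mathcal C\|\leq\frac\pi{\ln N}.
\ee
Indeed, its nonzero entries are $1/(m\sqrt{d_{w_x}d_{w_y}}\ln N)$. On the normalized uniform vectors of the sets of given $(w,z)$, it acts as the matrix in (a) divided by $\ln N$, combined with a flip of $z$. It vanishes on their orthogonal complement.

We now define $U$. Let $w_*=\lfloor N(1+2\eta)/4\rfloor$ and $b=N/2-w_*\geq(1-2\eta)N/4$. The eigenvalues $\pm b$ of $J_n$ have multiplicity $\binom N{w_*}>|T|$. There is thus a unitary $U_0$ mapping the configurations to an eigenbasis of $J_n$, such that the diagonal operator $H_0=U_0^\dagger J_nU_0$ equals $bZ$ on the span of $T$. The matrix $ZG$ is anti-Hermitian, and we take
\be
U=U_0\,e^{\alpha ZG},\qquad0<\alpha\leq1/320.
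\ee
Then $H=bZe^{2\alpha ZG}$ on the span of $T$, and $H=H_0$ on its complement. On the event (\ref{typical}),
\be\label{linear}
H=H_0+2\alpha bG+R,\qquad\|R\|\leq32\alpha^2b.
\ee
Since $\sqrt{\mathcal F_Q(R)}\leq64\alpha^2b\leq\alpha b/5$, the triangle inequality gives
\be\label{size}
\alpha b\leq\sqrt{F_Q}\leq4\alpha b.
\ee

Next fix a $q$-call readout. It receives $U\rho_\theta U^\dagger$. After deferring all measurements, it amounts to an isometry $A$ acting on $\rho_\theta$ and containing $n=q+1$ calls, followed by orthogonal projectors $\Pi_j$. Define
\begin{gather}
E_j=A^\dagger\Pi_jA,\qquad P_j=\Tr\rho E_j,\nonumber\\
\Delta_a=-i[\Gamma_a,\rho],\qquad t_{ja}=\Tr\Delta_aE_j,\nonumber\\
D_j=\sum_ag_at_{ja},\qquad\Phi=\sum_{j:P_j>0}D_j^2/P_j.
\end{gather}
Thus $\Phi$ is the Fisher information of $\{E_j\}$ for the generator $G$. For fixed $\{E_j\}$, the square root of the Fisher information is a seminorm in the generator, bounded by $\sqrt{\mathcal F_Q}$. Equation~(\ref{linear}) then implies, on the event (\ref{typical}),
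\be\label{reduce}
\sqrt F\leq2\alpha b\sqrt\Phi+64\alpha^2b.
\ee
We bound $\Phi$ assuming $n\alpha\leq\ln N$. The other case will be trivial.

Write $\partial_a=\partial/\partial g_a$. Differentiating each call with Duhamel's formula gives
\be\label{duhamel}
\partial_aA=\alpha\sum_{t=1}^n\int_0^1\!du\;Y'_{tu}(\Gamma_a\otimes1)Y_{tu},
\ee
where $Y_{tu}$ and $Y'_{tu}$ are contractions independent of $a$. For any contraction $Y$ from the qubits to the qubits and ancillas, the ancilla vectors $\ket{Y_y}=(\bra y\otimes1)Y\ket y$ have norm at most one. By Eq.~(\ref{cov}),
\begin{multline}
\sum_a(\Gamma_a\otimes1)Y\Delta_a\rho^{-1/2}\\
=-i\sum_x\ket x\bra x\otimes\sum_y\mathcal C_{xy}\sqrt{p_y}\,\ket{Y_y}.
\end{multline}
The Hilbert-Schmidt norm of the right side is at most $\|\mathcal C\|$, because $\sum_yp_y=1$. Equations~(\ref{hilbert}) and (\ref{duhamel}) now give the central estimate
\be\label{key}
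\|\Xi\|_2\leq\frac{\pi n\alpha}{\ln N},\qquad\Xi=\sum_a(\partial_aA)\Delta_a\rho^{-1/2}.
\ee

Some cruder bounds control the remaining terms. Positivity of $E_j$ gives $|(E_j)_{xy}|^2\leq(E_j)_{xx}(E_j)_{yy}$, in the spirit of the Gill-Massar inequality~\cite{Gill}. Together with $|p_x-p_y|\leq\kappa\sqrt{p_xp_y}$ on $T$, it shows that the vector $t_j=(t_{ja})_a$ obeys
\be\label{GM}
|t_j|^2=\sum_{x,y}\sigma_{xy}^2(p_x-p_y)^2|(E_j)_{xy}|^2\leq(\kappa\sigma P_j)^2.
\ee
Write $-i[G,\rho]=\rho^{1/2}\Omega\rho^{1/2}$. The operator $\Omega$ is Hermitian, $\|\Omega\|\leq2\kappa\|G\|$, and $|D_j|\leq\|\Omega\|P_j$. We have
\begin{align}
\partial_aP_j&=2\,\mathrm{Re}\langle\Pi_jA\rho^{1/2},\Pi_j\partial_aA\,\rho^{1/2}\rangle,\nonumber\\
\partial_aD_j&=t_{ja}+2\,\mathrm{Re}\langle\Pi_jA\rho^{1/2}\Omega,\Pi_j\partial_aA\,\rho^{1/2}\rangle.\label{derivs}
\end{align}
Equation~(\ref{duhamel}) and $\sum_a\Gamma_a^2\leq1$ give $\sum_a\|\partial_aA\,\rho^{1/2}\|_2^2\leq(n\alpha)^2$. By the Cauchy-Schwarz inequality,
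\be\label{grads}
\sum_j|\nabla P_j|\leq2n\alpha,\quad\sum_j|\nabla D_j|\leq\kappa\sigma+2n\alpha\|\Omega\|.
\ee

For $\epsilon>0$, let $\lambda_j=D_j/(P_j+\epsilon)$ and $\Phi_\epsilon=\sum_j\lambda_jD_j=\sum_{a,j}g_a\lambda_jt_{ja}$. These functions are smooth and grow at most polynomially in $g$, as do their derivatives. Gaussian integration by parts gives
\be\label{parts}
\E\Phi_\epsilon=\E\sum_{j,a}\lambda_j\partial_at_{ja}+\E\sum_jt_j\cdot\nabla\lambda_j.
\ee
The first sum equals $2\,\mathrm{Re}\langle\sum_j\lambda_j\Pi_jA\rho^{1/2},\Xi\rangle$. It is at most $2\sqrt{\Phi_\epsilon}\,\|\Xi\|_2$, since $\sum_j\lambda_j^2P_j\leq\Phi_\epsilon$. In the second sum, $\nabla\lambda_j=(\nabla D_j-\lambda_j\nabla P_j)/(P_j+\epsilon)$ and $|\lambda_j|\leq\|\Omega\|$. By Eqs.~(\ref{GM}) and (\ref{grads}) that sum is at most $\kappa\sigma(\kappa\sigma+4n\alpha\|\Omega\|)$. Using $\E\|G\|\leq3$ we obtain
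\be
\E\Phi_\epsilon\leq\frac{2\pi n\alpha}{\ln N}\sqrt{\E\Phi_\epsilon}+\kappa^2\sigma(\sigma+24\ln N).
\ee
We solve this inequality and let $\epsilon\to0$, so that $\Phi_\epsilon$ increases to $\Phi$. With Eq.~(\ref{small}),
\be\label{meanPhi}
\sqrt{\E\Phi}\leq\frac{2\pi n\alpha}{\ln N}+e^{-hN/4+\mathcal O(\sqrt N)}.
\ee

It remains to treat a whole list of readouts at once. Along any unit vector $e$, Eq.~(\ref{duhamel}) gives $\|\partial_eA\|\leq n\alpha\sigma$. The bounds (\ref{grads}) thus hold for $\partial_e$ with $n\alpha$ replaced by $n\alpha\sigma$. From $\partial_e\Phi_\epsilon=\sum_j(2\lambda_j\partial_eD_j-\lambda_j^2\partial_eP_j)$ we get
\be
|\nabla\Phi_\epsilon|\leq2\kappa\sigma\|\Omega\|+6n\alpha\sigma\|\Omega\|^2,
\ee
uniformly in $\epsilon$. So $\Phi$ is Lipschitz on the convex set $\|G\|\leq5$, with constant $e^{-hN/2+\mathcal O(\sqrt N)}$. By Markov's inequality, the set where $\|G\|\leq4$ and $\Phi\leq4\E\Phi$ has probability at least $1/2$. All points within distance $r=e^{hN/4}$ of it have $\|G\|\leq5$. Fact (b) and Eq.~(\ref{meanPhi}) then show that
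\be\label{whp}
\sqrt\Phi\leq\frac{4\pi n\alpha}{\ln N}+e^{-hN/9},
\ee
except with probability at most $\exp(-e^{hN/2}/2)$.

By the union bound, for any list of at most $\exp(e^{hN/3})$ readouts there is one $G$ that satisfies Eq.~(\ref{typical}), and satisfies Eq.~(\ref{whp}) for all the readouts with $n\alpha\leq\ln N$. For the corresponding $U$, Eqs.~(\ref{size}) and (\ref{reduce}) give
\be\label{final}
\sqrt{\frac F{F_Q}}\leq\frac{8\pi(q+1)\alpha}{\ln N}+64\alpha+2e^{-hN/9}.
\ee
This also holds when $n\alpha>\ln N$, because the right side then exceeds one. Choosing $\alpha=\sqrt{F_0}/b$ proves Eq.~(\ref{lower}). Choosing instead $\alpha=\min\{1/320,\ln N/[100(q+1)]\}$ makes the right side of Eq.~(\ref{final}) smaller than $1/2$. Then $F_Q-F\geq\frac34\alpha^2b^2$, which is the lower bound in Eq.~(\ref{minimax}).

\begin{thebibliography}{99}
\bibitem{Macri} T. Macr\`i, A. Smerzi, and L. Pezz\`e, Phys. Rev. A {\bf 94}, 010102(R) (2016); arXiv:1604.04246.
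\bibitem{Davis} E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. {\bf 116}, 053601 (2016).
\bibitem{Colombo} S. Colombo \emph{et al.}, Nat. Phys. {\bf 18}, 925 (2022).
\bibitem{Review} Y.-X. Wang, F. Salvati, D. R. M. Arvidsson-Shukur, W. F. Braasch Jr., K. Murch, and N. Yunger Halpern, arXiv:2601.20952.
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{Pezze} L. Pezz\`e and A. Smerzi, Phys. Rev. Lett. {\bf 102}, 100401 (2009).
\bibitem{Hyllus} P. Hyllus \emph{et al.}, Phys. Rev. A {\bf 85}, 022321 (2012); G. T\'oth, Phys. Rev. A {\bf 85}, 022322 (2012).
\bibitem{Nolan} S. P. Nolan, S. S. Szigeti, and S. A. Haine, Phys. Rev. Lett. {\bf 119}, 193601 (2017).
\bibitem{Liu} R. Liu \emph{et al.}, arXiv:2211.12296.
\bibitem{Garttner} M. G\"arttner, P. Hauke, and A. M. Rey, Phys. Rev. Lett. {\bf 120}, 040402 (2018).
\bibitem{Forbes} A. K. Forbes, M. A. Rodr\'iguez-Garc\'ia, and I. H. Deutsch, arXiv:2601.08712.
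\bibitem{Hauke} P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. {\bf 12}, 778 (2016).
\bibitem{Costa} R. Costa de Almeida and P. Hauke, arXiv:2005.03049.
\bibitem{Patel} D. Patel and M. M. Wilde, arXiv:2410.24058; M. Minervini, D. Patel, and M. M. Wilde, arXiv:2501.03367.
\bibitem{Wang} C. Wang, Q. Zhao, X. Yuan, and X. Cai, arXiv:2610.24686.
\bibitem{Zhou} S. Zhou, arXiv:2605.03975.
\bibitem{Du} Z. Du, S. Cheng, H. Ye, J. Chen, X. Yuan, and X. Ma, arXiv:2606.09765.
\bibitem{Riesz} M. Riesz, Jahresber. Dtsch. Math.-Ver. {\bf 23}, 354 (1914).
\bibitem{Kobrin} B. Kobrin \emph{et al.}, arXiv:2411.12794.
\bibitem{Childs} A. M. Childs and N. Wiebe, Quantum Inf. Comput. {\bf 12}, 901 (2012).
\bibitem{Low} G. H. Low and I. L. Chuang, Quantum {\bf 3}, 163 (2019).
\bibitem{Babbush} R. Babbush \emph{et al.}, Phys. Rev. X {\bf 8}, 041015 (2018).
\bibitem{Hoyer} P. H{\o}yer, J. Neerbek, and Y. Shi, Algorithmica {\bf 34}, 429 (2002).
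\bibitem{Hardy} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities} (Cambridge University Press, 1952).
\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).
\bibitem{Bandeira} A. S. Bandeira and R. van Handel, Ann. Probab. {\bf 44}, 2479 (2016).
\bibitem{Gill} R. D. Gill and S. Massar, Phys. Rev. A {\bf 61}, 042312 (2000).
\end{thebibliography}

\end{document}
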